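\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\bigskip}

\begin{document}

\title[On the quasinormal modes of a charged scalar field ...]
{On the quasinormal modes and the Cauchy horizon regularity of a charged
scalar field on near-extremal Reissner--Nordstr\"om--de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the charged Klein--Gordon equation on a Reissner--Nordstr\"om--de
Sitter black hole close to extremality. The near-horizon radial operator has a
regular singularity, at which the exterior imposes a boundary condition that is
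not scale invariant. From it we determine all weakly damped quasinormal modes,
for every mass when the charge is large and for every noncritical charge when
the mass is conformal. For all but countably many supercritical charges in
these ranges, the ratio of the spectral gap to the surface gravity oscillates
about $1/2$ and has no extremal limit. Consequently the linear $H^1$ form of
strong cosmic censorship alternately holds and fails, infinitely many times, as
extremality is approached.
\end{abstract}

\maketitle

\section{Introduction}

The interior of a charged black hole contains a Cauchy horizon, beyond which
initial data no longer determine the evolution. Strong cosmic censorship asserts
that generic perturbations destroy this horizon. The linear version of
Christodoulou's formulation asks that a generic smooth wave have infinite local
energy there.

When the cosmological constant is positive, the blue shift at the Cauchy horizon
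competes with an exponential decay in the exterior. For neutral fields on a
Reissner--Nordstr\"om--de Sitter background the outcome is governed
\cite{HV,CF} by
\begin{equation}\label{beta}
 \beta=\frac{1}{\kappa_-}\,\inf\,(-\Im\sigma)\,,
\end{equation}
where $\kappa_-$ is the surface gravity of the Cauchy horizon and $\sigma$ runs
over the quasinormal frequencies (the constant mode of the massless field being
omitted). The critical value is $1/2$. The computations in \cite{CCDHJ} gave
$\beta>1/2$ near extremality, and so pointed to a failure of censorship for
smooth data. For rough data there is no such failure \cite{DSR}.

\bigskip

A charged black hole can only be formed from charged matter, and it was argued in
\cite{Hod} that a strongly charged scalar field restores $\beta<1/2$. Numerical
work \cite{CCDHJ2,Mo,DRS} did not confirm this at the very edge of extremality.
In particular, Dias, Reall and Santos \cite{DRS} observed small oscillations of
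$\beta$ about $1/2$, invisible in the WKB expansion, and concluded that
violations persist at large charge.

The closest rigorous result is due to Hintz \cite{H1}, after earlier work of
Joykutty \cite{Joy}. It locates the quasinormal frequencies of a \emph{neutral}
field in a \emph{disc} $|\sigma|\le C\kappa_-$. This gives no lower bound for
$\beta$, which requires a whole half-plane. The half-plane statement is
Conjecture 1.5 of \cite{H1}, and the charged field is Problem 1.6 there. For
charged fields, decay is known at small charge and positive mass \cite{Bes},
growing modes exist for certain small masses and charges \cite{BH}, and there are
mode stability results at conformal mass and small cosmological constant
\cite{Gaj}. The leading near-extremal spectrum has also been derived from Heun
connection formulae \cite{FKMY}. The nonlinear $H^1$ extensions of \cite{Ros}
assume a decay rate on the event horizon which corresponds to $\beta>1/2$.

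\bigskip

Our purpose is to decide the linear question for the charged field, with all
angular momenta included. The results cover any mass $m\ge0$ if the charge is
large, any charge if the mass is conformal, and any mass and charge if the event
horizon has more than half the radius of the cosmological horizon. A discrete set
of critical charges is left out. By \cite{BH} some restriction on the parameters
is necessary; we do not determine the optimal one.

Let $2\ep$ be the difference between the radii of the event and Cauchy horizons.
We will find all quasinormal frequencies with $\Im\sigma\ge-C\kappa_-$ as
$\ep\to0$. Below a critical charge, $\beta$ tends to a limit larger than $1/2$.
Above it, $\beta$ is asymptotic to a quasi-periodic function of $\log\ep$, and
for all but countably many charges
\begin{equation}\label{main}
 \liminf_{\ep\to0}\beta<\frac12<\limsup_{\ep\to0}\beta
\end{equation}
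(Theorem \ref{gap}). For these charges and small $\ep$, every smooth wave has
finite energy at the Cauchy horizon exactly when $\beta>1/2$ (Theorem \ref{scc}).
Thus a large charge does not rescue linear censorship, but the violation does not
fill any neighborhood of extremality either. At zero charge we obtain the
conjecture of \cite{H1}. Nothing is claimed about the nonlinear equations.

The mechanism comes from the work of Falomir, Muschietti and Pisani \cite{FMP} on
$-\partial_x^2+g(g-1)x^{-2}$. They wrote the resolvent for a general boundary
condition at $x=0$ as a combination of the resolvents for the two scale invariant
conditions. The boundary condition enters through one number $\rho$, which a
dilation by $c$ multiplies by $c^{2g-1}$, and this produces anomalous powers.
Here the singular point is the mouth of the near-horizon throat, the boundary
condition is supplied by the exterior, and the dilation is by $\ep$. For a strong
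charge $2g-1$ is imaginary, so that the anomalous power rotates instead of
disappearing. The oscillation in Eq.\ (\ref{main}) is this rotation.

Matching a throat to an exterior is a classical device for rotating black holes
\cite{Det}; see also \cite{CZCJ}. To exclude other modes we borrow two further
ideas: the comparison of the signs of $\partial_r|u|^2$ on the two sides of a
superradiant point, used by Hintz for Kerr--de Sitter \cite{H2}, and complex
scaling of the tortoise coordinate, as in \cite{SZ}.

\bigskip

Section \ref{operator} introduces the radial operator. Real frequencies are
excluded in Section \ref{real}, and large frequencies and angular momenta in
Section \ref{high}. In Section \ref{wronskian} the Wronskian is expanded in terms
of the two scale invariant problems. Section \ref{spectral} draws the consequences
for $\beta$ and for the Cauchy horizon. The massless neutral field is treated in
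Appendix \ref{massless}, and two estimates are proved in Appendices
\ref{gamma} and \ref{decay}.

\section{The radial operator and its boundary conditions}\label{operator}

The metric is $-f\,dt^2+f^{-1}dr^2+r^2g_{S^2}$, where
\[
 f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}
\]
has roots $r_n<0<r_-<r_+<r_c$ with sum zero. We write $r_\pm=r_0\pm\ep$ and
$s=r-r_0$. Then $3/\Lambda=r_c^2+2r_0r_c+3r_0^2+\ep^2$, and
\[
 \Delta:=r^2f=(s^2-\ep^2)P(r)\,,\qquad
 P(r)=\frac\Lambda3\,(r_c-r)(r+2r_0+r_c)\,.
\]
The surface gravities are $\kappa_h=|f'(r_h)|/2$.

A field of mass $m\ge0$ and charge $\mathfrak q$ satisfies
$(\mathcal D^\mu\mathcal D_\mu-m^2)\Phi=0$, with
$\mathcal D=\nabla+i(e/r)\,dt$ and $e=\mathfrak qQ$. By complex conjugation we
may take $e\ge0$. For $\Phi=e^{-i\sigma t}u(r)Y_\ell$, with $Y_\ell$ a spherical
harmonic, we get
\begin{equation}\label{rad}
 (\Delta u')'+\Big(\frac{K^2}{\Delta}-\lambda-m^2r^2\Big)u=0\,,
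\end{equation}
where $\lambda=\ell(\ell+1)$, $p=\sigma-e/r$ and $K=r^2p$. In terms of $\psi=ru$
and $dx=dr/f$,
\begin{equation}\label{RW}
 \psi_{xx}=(V-p^2)\psi\,,\qquad V=\lambda D+f\,(m^2+f'/r)\,,\qquad D=f/r^2\,.
\end{equation}

Put $\Omega_h=p(r_h)/\kappa_h$. The boundary conditions at the event and
cosmological horizons select the Frobenius solutions
\[
 u_+=\Big(\frac{r-r_+}{2\ep}\Big)^{-i\Omega_+/2}\varphi_+(r)\,,\qquad
 u_c=(r_c-r)^{-i\Omega_c/2}\varphi_c(r)\,,
\]
where $\varphi_h$ is holomorphic at $r_h$ and
$\varphi_h(r_h)=1/\Gamma(1-i\Omega_h)$. With this normalization they are entire
in $\sigma$ and depend continuously on the coefficients of the equation. The
\emph{quasinormal frequencies} are the zeros of
\[
 \W_\ell(\sigma)=\Delta\,(u_+u_c'-u_+'u_c)\,.
\]
Equivalently, they are the frequencies of the modes which are smooth across both
future horizons in a regular gauge.

\bigskip

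We let $\ep\to0$. The parameters $r_0,r_c,m^2,e$ may depend on $\ep$, provided
they differ by $O(\ep)$ from limits with $0<r_0<r_c$. With the limiting values we
define
\begin{equation}\label{nu}
 P_0=P(r_0)\in(0,1)\,,\qquad k=\frac{e}{P_0}\,,\qquad
 \nu_\ell^2=\frac14+\frac{\lambda+m^2r_0^2}{P_0}-k^2\,.
\end{equation}
We call $\ell$ \emph{subcritical} if $\nu_\ell>0$, and \emph{supercritical} if
$\nu_\ell=i\delta_\ell$ with $\delta_\ell>0$. There are finitely many
supercritical $\ell$, and there is at least one exactly when
\[
 e>e_c:=\big(P_0^2/4+P_0m^2r_0^2\big)^{1/2}\,.
\]
The rescaled frequency $\omega$ is defined by
\[
 \sigma=\frac{e}{r_0}+\kappa\,\omega\,,\qquad \kappa=\frac{\ep P_0}{r_0^2}\,,
\]
with $e/r_0$ taken at the given $\ep$. Notice that $\kappa_\pm/\kappa\to1$.

We call the parameters \emph{admissible} if no $\nu_\ell$ vanishes and one of the
following holds:
\begin{itemize}
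\item[(i)] $e^2\ge C_0(1+m^2)$, with the constant $C_0=C_0(r_0,r_c)$ fixed in the
proof of Proposition \ref{noreal};
\item[(ii)] $m^2=2\Lambda/3$ for every $\ep$;
\item[(iii)] $r_c<2r_0$ and $e>0$ in the limit;
\item[(iv)] $e=0$ for every $\ep$, and $m>0$ in the limit.
\end{itemize}

\section{The real frequencies}\label{real}

In this Section $\sigma$ is real, $\lambda\ge0$ is any real number, and $\ep=0$
is allowed. A \emph{real mode} is a solution $u_c$ such that
\begin{equation}\label{ingoing}
 \Delta u_c'/u_c\to-iK(r_+)\quad\text{as } r\to r_+\,.
\end{equation}
For $\ep=0$ we also require $\sigma\ne e/r_0$. Every real quasinormal frequency
gives a real mode.

The flux $\Im(\bar u_c\Delta u_c')$ is constant. It has the sign of $K(r_c)$,
and for a real mode also that of $-K(r_+)$. If $e=0$ this forces $\sigma=0$, and
then multiplication of Eq.\ (\ref{rad}) by $\bar u_c$ and integration give
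$\lambda=m=0$. If $e>0$ it forces $e/r_c<\sigma<e/r_+$. The following lemma will
dispose of this superradiant interval.

\begin{lem}\label{sonin}
Let $w''+qw=0$ on $(X_0,X_2)$, with $X_0\ge-\infty$. Suppose that $q=L^{-2}$ with
$L>0$ and $L''>0$ on $(X_0,X_1)$, and that $q\le0$ on the possibly empty interval
$[X_1,X_2)$. Let $|\Im(\bar ww')|=1$ and $\eta=\Re(\bar ww')$. If
\[
 L'\to0\,,\qquad \eta\to0\,,\qquad |w|^2/L\to1\qquad\text{as } X\to X_0\,,
\]
then $\eta>0$ on $(X_0,X_2)$, and $\eta$ is bounded away from zero near $X_2$.
\end{lem}

\begin{pf}
On $(X_0,X_1)$ set $E=L|w'|^2+|w|^2/L-2$. Since $|w|^2|w'|^2=1+\eta^2$, we have
$E\ge0$ and $E\to0$ at $X_0$. Moreover $\eta'=|w'|^2-q|w|^2$ and $E'=L'\eta'$.
Hence
\[
 Z:=\eta-\frac{E}{L'}=\frac1{L'}\int_{X_0}^XL''\eta
\]
tends to zero at $X_0$, and $Z'=L''E/L'^2\ge0$. If $E$ vanished on an interval,
we would have $\eta=0$ and $|w|^2=L$ there, and $L$ would be constant. So $Z$ is
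positive and increasing, and $\eta\ge Z$. On $[X_1,X_2)$ we have $\eta'\ge0$.
\end{pf}

Let $y=1/r$, $y_h=1/r_h$ and $y_*=\sigma/e$, so that $p=e(y_*-y)$. The function
\[
 D=Q^2y^4-2My^3+y^2-\Lambda/3
\]
is a quartic with roots $y_n<0<y_c<y_+\le y_-$, and $y_n+y_c>0$. For the rest of
this Section, primes on $D$ and $G$ denote derivatives in $y$.

Given a positive function $G(y)$, set $w=G\psi$ and $dX=\pm G^2dy/D$. On each
side of $y_*$ we orient $X$ towards $y_*$. Eq.\ (\ref{rad}), which is the case
$G=y$, becomes
\begin{gather}
 w_{XX}+G^{-4}p^2(1-W)\,w=0\,,\qquad W=NU\,,\qquad N=D/p^2\,,\label{gauge}\\
 U=\lambda+m^2y^{-2}+y\big(D\,(1/y)'\big)'-G\big(D\,(1/G)'\big)'\,.\label{U}
\end{gather}
Let a dot denote $(y_*-y)\,d/dy$, and put
\[
 S=\dot N/N\,,\qquad h=1+2\dot G/G\,,\qquad \mathcal LW=(S+h)\dot W+\ddot W\,.
\]
Where $W<1$ we have $L=G^2|p|^{-1}(1-W)^{-1/2}$, and differentiation gives
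\[
 L_X=eN\Big\{h(1-W)^{-1/2}+\tfrac12\dot W(1-W)^{-3/2}\Big\}\,,
\]
\[
 (L_X)^{\textstyle\cdot}=\frac{eN}{2(1-W)^{3/2}}
 \Big\{2(Sh+\dot h)(1-W)+\mathcal LW+\frac{3\dot W^2}{2(1-W)}\Big\}\,.
\]
Therefore $L_{XX}>0$ as soon as
\begin{equation}\label{convex}
 2(Sh+\dot h)(1-W)+\mathcal LW>0\,.
\end{equation}

\begin{lem}\label{quartic}
Let $D$ be any quartic with positive leading coefficient and roots
$y_1\le0\le y_2<y_3\le y_4$, with $y_1+y_2\ge0$. Let $y_2<y_*\le y_3$, $G=y$ and
$U=c_1+c_2y^{-2}$, with $c_1,c_2\ge0$. Then
\[
 \dot W\ge0\,,\qquad Sh+\dot h>0\,,\qquad \mathcal LW\ge0
\]
at every $y\in(y_2,y_3)$ with $y\neq y_*$ and $y<2y_*$.
\end{lem}

\begin{pf}
Let $b_j=(y_*-y)/(y-y_j)$ for $1\le j\le4$, and $b_0=(y_*-y)/y$. Each of them
satisfies $\dot b=-b-b^2$. With sums over $1\le j\le4$, we have $S=2+\sum b_j$
and $h=1+2b_0$. For $N_1=N/y^2$ we have $\dot N_1/N_1=S-2b_0$, and
\begin{align*}
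 Sh+\dot h&=S(1+2b_0)-2b_0(1+b_0)\,,\\
 \mathcal LN/N&=2S^2+2b_0S+2-\textstyle\sum b_j^2\,,\\
 \mathcal LN_1/N_1&=2S(S-2b_0)+2b_0^2+2-\textstyle\sum b_j^2\,.
\end{align*}

Let $y<y_*$. Then $b_3,b_4\in[-1,0)$, while $b_0,b_1,b_2>0$ and
$1/b_1+1/b_2\le2/b_0$. With $b=b_1+b_2$, this gives $S\ge b\ge2b_0$ and
$2b_1b_2\ge b_0b$. So $\dot W\ge0$, the first two expressions are positive, and
the third is at least
\[
 2b(b-2b_0)+2b_0^2-b^2+2b_1b_2\ \ge\ (b-b_0)(b-2b_0)\ \ge\ 0\,.
\]

Let $y_*<y<2y_*$. Then $-\frac12<b_0\le b_1<0$, $-1<b_2<0$ and
$S>b_3+b_4>0$. So $\dot W\ge0$, and the first and third expressions are positive.
The second is at least $(S+b_0)^2+2-b_0^2-b_1^2-b_2^2>0$.
\end{pf}

\begin{prop}\label{noreal}
For admissible parameters and small $\ep\ge0$, there is no real mode for any
$\lambda\ge0$.
\end{prop}

\begin{pf}
We may assume $e>0$ and $y_c<y_*<y_+$. We will find $G$ such that
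Eq.\ (\ref{convex}) holds where $W<1$, and such that $W\ge1$, once reached,
persists up to $y_*$. For each choice below, $W$, $L_X$ and $DG'/G$ tend to zero
at both horizons. The boundary conditions then give the remaining hypotheses of
Lemma \ref{sonin}, after normalizing the flux. Applied on both sides of $y_*$,
that lemma shows that $d|w|^2/dy$ is both positive and negative at $y_*$, which
is absurd.

If $y_*\ge y_+/2$, take $G=y$ and use Lemma \ref{quartic}. This covers case
(iii). From now on $y_*<y_+/2$.

In case (ii), let $\hat y\in[y_+,y_-]$ be the largest critical point of $D$, and
take $G=\hat y-y$. Taylor's formula for the quartic, at the critical points $0$
and $\hat y$, turns Eq.\ (\ref{U}) into
\[
 U=\lambda+\frac13-\frac{D''(\hat y)}6-\frac{2D(\hat y)}{(\hat y-y)^2}\,.
\]
Here $D(\hat y)\le0$, with equality if $\ep=0$, and $D''(\hat y)\to2P_0<2$. From
$D'(\hat y)=0$ we also get $2\hat y\ge y_++y_-$. Finally,
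$\hat y-y_c<2(\hat y-y_*)$. Hence Lemma \ref{quartic}, in the variable
$\hat y-y$, applies on the whole interval.

In case (i), let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on
$[2,\infty)$. For small $d>0$ define
\[
 \log(G/y_*)=\chi\big((y-y_*)/d\big)\log(y/y_*)\,.
\]
For $y\le y_*+d$ we have $G=y$, and Lemma \ref{quartic} applies. For
$y\ge y_*+d$, in the notation of that lemma,
\[
 S\ge(1+b_1)+b_3+b_4\,,\qquad 1+b_1=\frac{y_*-y_n}{y-y_n}\ge c\,,
\]
where $c\in(0,1)$ depends only on $r_0$ and $r_c$. Since $h-1$ and $\dot h$ are
$O(d)$, we can fix $d$ so that
\[
 Sh+\dot h\ge\frac S2\,,\qquad
 \frac{\mathcal LN}{N}=(S+h-1)S+S^2+2-\sum b_j^2\ge\frac{cS}2\,.
\]
In this region $W=\lambda N+Z$, where $Z=O(\tau)$ in $C^2$ with
$\tau=(1+m^2)/e^2$, uniformly in $\lambda$, $y_*$ and $\ep$. Where $W<1$, the
left hand side of Eq.\ (\ref{convex}) is therefore at least
\[
 S\Big\{1-W+\frac c2\lambda N-O(\tau)\Big\}\ge S\Big\{\frac c2-O(\tau)\Big\}\,.
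\]
Where $W\ge1$, we have $\dot W=S\lambda N+\dot Z\ge c-O(\tau)$. Both bounds are
positive if $C_0$ is large.
\end{pf}

\section{The high frequencies}\label{high}

We argue with sequences of problems, omit the index, and pass to subsequences
freely. Near the event horizon we use the variable $\xi$, with $\Re\xi<0$,
defined by
\begin{equation}\label{xi}
 s=-\ep\coth(\ep\xi)\,,\qquad s^2-\ep^2=\frac{\ep^2}{\sinh^2(\ep\xi)}\,,\qquad
 \Delta\,\partial_r=P\,\partial_\xi\,.
\end{equation}
Both $|s-\ep|$ and $|s^2-\ep^2|^{1/2}$ are bounded by their values at $\Re\xi$,
and these are at most $1/|\Re\xi|$.

\subsection{The solution near a horizon}

\begin{lem}\label{horizon}
Consider a sequence with $\ep>0$ small, not necessarily tending to zero, and with
$\Im\Omega_+$ bounded. Write $K_+=K(r_+)$.

{\rm(a)} Let $\sigma$ and $\lambda$ be bounded and $|\Omega_+|\to\infty$. If
$0<r_1-r_+=o(|K_+|)$, then $\Delta u_+'/u_+=-iK_+(1+o(1))$ at $r_1$.

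{\rm(b)} Let $\lambda\to\infty$ and $\sigma^2=o(\lambda)$. Then there are points
$r_1>r_+$, with $r_1-r_+\to0$, at which $\lambda\Delta\ge4|K_+|^2$ and
$\Re(\bar u_+u_+')>0$. The same holds at $r_c$, with the direction of $r$
reversed.
\end{lem}

\begin{pf}
Suppose first, in (b), that $\Omega_+\to\Omega\in\mathbb C$. In the variable
$X=\lambda(r-r_+)/\Delta'(r_+)$, Eq.\ (\ref{rad}) tends to
$(X\partial_X)^2u=(X-\Omega^2/4)u$. A multiple of $u_+$ then tends to the Bessel
function $I_{-i\Omega}(2\sqrt X)$. Since $I_{-i\Omega}'/I_{-i\Omega}\to1$ at
$+\infty$, a large fixed $X$ will do.

Suppose now that $|\Omega_+|\to\infty$, that is, $\ep=o(|K_+|)$. We may assume
$K_+/|K_+|\to1$, since the limit $-1$ only requires reversing the angles below.
In (b), define $r_1$ by $\lambda\Delta(r_1)=4|K_+|^2$. In both cases
$r_1-r_+\to0$ and $(1+|\sigma|)(r_1-r_+)=o(|K_+|)$. Continue $u_+$ along the ray
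\[
 \xi=\xi(r_1)-e^{i\pi/4}P(r_+)\,t/|K_+|\,,\qquad t\ge0\,,
\]
on which $|r-r_+|\le r_1-r_+$. The vector
$Y=(u_+,-e^{i\pi/4}\Delta u_+'/|K_+|)$ decays as $t\to\infty$, because $u_+$ is
$e^{-i\Omega_+\ep\xi}$ times a holomorphic function of $e^{2\ep\xi}$. Uniformly
in $t$,
\[
 \frac{dY}{dt}=\left\{\begin{pmatrix}0&1\\ i(bT-1)&0\end{pmatrix}
 +o(1)\right\}Y\,,\qquad T=\frac{\sinh^2(\ep\xi(r_1))}{\sinh^2(\ep\xi)}\,,
\]
with $b=0$ in (a) and $b=4$ in (b). Moreover $|T|\le1$ and
$dT/dt=O(|s|/|K_+|)\to0$.

We claim that $i(4T-1)$ stays away from $(-\infty,0]$, that is, that $4T$ stays
away from $1+i[0,\infty)$. Write $-\ep\xi=a+\theta+i\theta$, with
$a=-\ep\xi(r_1)$ and $\theta\ge0$. If $\theta\ge\pi/2$, then
$|T|\le e^{-\pi}<1/4$. Otherwise
\[
 \arg T=-2\arctan\big(\coth(a+\theta)\tan\theta\big)\in(-\pi,0]\,,
\]
so only the value $T=1/4$ has to be avoided. But $\arg T\to0$ forces
$\theta\to0$ and $\theta/a\to0$, and hence $T\to1$. This proves the claim.

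Normalize $\max|Y|=1$. If the points of maximum escaped to infinity, translation
would give in the limit a bounded nonzero solution on $\mathbb R$ of a constant
system without imaginary eigenvalues. So $Y$ tends to a bounded nonzero solution
on $[0,\infty)$ of the system with $T=1$. The quotient $Y_2/Y_1$ therefore tends
to $-\sqrt{i(b-1)}$ at $t=0$. Thus $\Delta u_+'/(|K_+|u_+)$ tends to $-i$ in (a)
and to $\sqrt3$ in (b).

At $r_c$ the same proof applies. One writes
$\Delta=\varrho(\varrho+2)\widetilde P$, with $\varrho=r_c-r$, and uses
Eq.\ (\ref{xi}) with $\ep$ replaced by $1$ and $s$ by $1+\varrho$.
\end{pf}

\subsection{Large angular momenta}

\begin{lem}\label{largel}
There is no sequence of zeros of $\W$ with $\lambda\to\infty$,
$\sigma^2=o(\lambda)$, and $\Im\Omega_+$, $\Im\Omega_c$ bounded.
\end{lem}

\begin{pf}
Let $r_1<r_2$ be the points given by Lemma \ref{horizon}(b) at the two horizons.
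Between $r_1$ and the maximum of $\Delta$,
\[
 |K|\le|K_+|+C(1+|\sigma|)(r-r_+)\le\big(\tfrac12+o(1)\big)\sqrt{\lambda\Delta}\,,
\]
and likewise on the other side. By Eq.\ (\ref{rad}), $\Re(\bar u\Delta u')$ is
nondecreasing on $[r_1,r_2]$. For a mode it is positive at $r_1$ and negative at
$r_2$, a contradiction.
\end{pf}

\begin{prop}\label{stable}
For admissible parameters and small $\ep>0$, all quasinormal frequencies satisfy
$\Im\sigma<0$.
\end{prop}

\begin{pf}
A mode with $\Im\sigma>0$ satisfies
\[
 \int_{r_+}^{r_c}\Big\{\Delta|u'|^2+
 \big(\lambda+m^2r^2-K^2/\Delta\big)|u|^2\Big\}\,dr=0\,.
\]
The imaginary part gives $e/r_c\le\Re\sigma\le e/r_+$, and the real part then
gives $\Im\sigma\le e/r_+$. Fix $\ep$ and let $\lambda$ increase continuously.
The zeros of $\W$ in the upper half-plane remain bounded, and by Proposition
\ref{noreal} none meets the real axis. So their number is constant. It is zero
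for large $\lambda$, by Lemma \ref{largel}.
\end{pf}

\subsection{Large real parts}

\begin{lem}\label{larges}
There is no sequence of quasinormal frequencies with $\ep\to0$,
$|\sigma|\to\infty$, $\Im\sigma\to0$ and $\lambda=O(\sigma^2)$.
\end{lem}

\begin{pf}
We may assume $n=\Re\sigma\to+\infty$, reversing the angles otherwise, and
$\lambda/n^2\to\lambda_\infty$. Being a real-rooted quartic in $y$, $D$ has a
single critical point in the exterior. It is a nondegenerate maximum, also for
$\ep=0$. We place $x=0$ there.

The solution of $dr/dx=f(r)$ extends holomorphically to a neighborhood of $0$ and
to a double sector $|\arg(\pm x)|<\theta_1$, both independent of $\ep$. It tends
to $r_+$ and $r_c$ at the two ends, and $|f|\le C(1+|x|)^{-2}$. This is clear for
bounded $x$ and near the attracting point $r_c$. For small $|s|$, the derivative
$d\xi/dx=P/r^2$ is close to a positive constant. Hence $\Re\xi\le-c|x|$ far
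out along the rays on the left, and the bounds after Eq.\ (\ref{xi}) keep $|s|$
small and give the estimate.

We now put $x=te^{i\theta}$, with $t\in\mathbb R$. Cauchy's estimate gives
$|\Im D|\le C\theta t^{-2}$. Fix $t_0$ so that $\lambda_\infty|D|\le1/2$ and
$\lambda_\infty|\Im D|\le\theta/2$ for $|t|\ge t_0$. For $|t|\le t_0$ we have
$\Im D=\theta\,t\,D_x(t)+O(\theta^2t^2)$. So we can fix a small $\theta>0$ such
that $\Im D\le-c\,t^2$ there.

On this line the mode $\psi$ decays at both ends, and
$\psi_{tt}=e^{2i\theta}(V-p^2)\psi$. Normalize $\max|\psi|=1$, with the maximum
at $t_1$, and let $z=\lim\big(\lambda_\infty D(t_1e^{i\theta})-1\big)$. In the
variable $n(t-t_1)$ we obtain in the limit a bounded nonzero solution of
$\psi''=e^{2i\theta}z\psi$ on $\mathbb R$. Hence $z=-\varrho e^{-2i\theta}$ with
$\varrho\ge0$, and $\lambda_\infty\Im D\to\varrho\sin2\theta$. This excludes
$|t_1|\ge t_0$, where $\varrho\ge1/2$. For $|t_1|\le t_0$ it forces $z=0$, hence
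$\lambda_\infty>0$, and hence $t_1\to0$.

As $x\to0$,
\[
 V-p^2=E-a\,n^2x^2(1+o(1))+o(n)\,,
\]
where $E$ is real and $a>0$ is fixed. Put $\mu^2=|E|+n^2t_1^2+n$ and
$t=t_1+\tau/\mu$. In the limit we get a bounded nonzero solution of
\[
 e^{-2i\theta}\psi''=\big\{E_0-a\,e^{2i\theta}(b+c\tau)^2\big\}\psi\,,\qquad
 |E_0|+b^2+c=1\,,
\]
with $E_0,b$ real and $c\ge0$. If $c=0$, the constant
$e^{2i\theta}(E_0-ae^{2i\theta}b^2)$ is not in $(-\infty,0]$, so no such solution
exists. If $c>0$, this is Weber's equation, whose solutions grow or decay at a
Gaussian rate at each end, so $\psi$ decays. Multiplying by $\bar\psi$,
integrating and taking imaginary parts, we find
$\|\psi'\|^2+a\|(b+c\tau)\psi\|^2=0$, a contradiction.
\end{pf}

\section{Asymptotic expansion for the Wronskian}\label{wronskian}

We fix $\ell$, with $\nu=\nu_\ell\ne0$, and assume that $e$, $m$ and $\ell$ are
not all zero in the limit. Admissibility will not be used before Theorem
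\ref{shallow}.

\subsection{The two scale invariant conditions}

For $s=\ep z$ and bounded $\omega$, Eq.\ (\ref{rad}) tends to
\begin{equation}\label{throat}
 \big((z^2-1)u'\big)'+\Big\{\frac{(\omega+kz)^2}{z^2-1}
 -\nu^2-k^2+\frac14\Big\}u=0\,.
\end{equation}
With $z=\coth X$ this is a Schr\"odinger equation whose potential behaves as
$g(g-1)X^{-2}$ at $X=0$, where $g=\frac12+\nu$. The solution $u_+$ tends, locally
uniformly in $z>1$ and $\omega$, to
\begin{equation}\label{hyp}
 \Big(\frac{z-1}2\Big)^{-\frac i2(\omega+k)}
 \Big(\frac{z+1}2\Big)^{\frac i2(\omega-k)}\,
 \mathbf F\Big(\tfrac12-ik+\nu,\tfrac12-ik-\nu;1-i\omega-ik;\frac{1-z}2\Big)\,,
\end{equation}
where $\mathbf F(a,b;c;\cdot)={}_2F_1(a,b;c;\cdot)/\Gamma(c)$. By the connection
formula at infinity \cite[\S15.8]{DLMF}, the coefficients of
$(z/2)^{-1/2\pm\nu}$ in this function are
\begin{equation}\label{J}
 J_\pm(\omega)=\frac{\Gamma(\pm2\nu)}
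 {\Gamma(\frac12\pm\nu-ik)\,\Gamma(\frac12\pm\nu-i\omega)}\,.
\end{equation}
For $\nu>0$ only the leading coefficient $J_+$ is needed. The equations $J_+=0$
and $J_-=0$ express the conditions $u\sim X^g$ and $u\sim X^{1-g}$. They
correspond to the $D$- and $N$-extensions of \cite{FMP}.

\subsection{The condition imposed by the exterior}

For $\ep=0$ and $\sigma=e/r_0$, the point $s=0$ is a regular singularity of
Eq.\ (\ref{rad}), with exponents $-\frac12\pm\nu$. If $\nu>0$, we put
$B=\lim_{s\to0}s^{1/2+\nu}u_c$. If $\nu=i\delta$, we define $A$ and $B$ by
\[
 u_c=A\,s^{-1/2+i\delta}(1+O(s))+B\,s^{-1/2-i\delta}(1+O(s))\,.
\]

\begin{lem}\label{ext}
If $\nu>0$, then $B\ne0$. If $\nu=i\delta$, then $A\neq0$ and
\[
 |B/A|\le w_0:=\sqrt{1+4\delta^2}-2\delta\,.
\]
Moreover, for fixed $r_0,r_c,m,\ell$, one has $B\ne0$ except for a discrete set
of values of $e$.
\end{lem}

\begin{pf}
Let $u_\nu=s^{-1/2+\nu}(1+O(s))$ be the Frobenius solution. Then $B=0$ means that
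$u_c$ is a multiple of $u_\nu$. For $\nu\ge0$ the function $u_\nu$ is real, while
$u_c$ has positive flux if $e>0$. So the two are independent. If $e=0$, a
solution proportional to both satisfies
$\int\{\Delta|u'|^2+(\lambda+m^2r^2)|u|^2\}dr=0$, and vanishes. This proves the
first assertion. It also shows that the Wronskian of $u_{i\delta}$ and $u_c$,
which is real analytic in $\delta\ge0$, does not vanish at $\delta=0$. The last
assertion follows.

For $\nu=i\delta$ the flux equals $P_0\delta(|A|^2-|B|^2)$, so $|A|>|B|$. Lemmas
\ref{sonin} and \ref{quartic}, with $y_*=y_+=y_-$, show that $|u_c|$ decreases on
$(r_0,r_c)$. On the other hand, for some phase $\vartheta$,
\[
 -s^2\frac{d|u_c|^2}{ds}=|A|^2+|B|^2
 +2|AB|\sqrt{1+4\delta^2}\,\cos(2\delta\log s+\vartheta)+O(s)\,.
\]
Hence $|A|^2+|B|^2\ge2|AB|\sqrt{1+4\delta^2}$, which gives the bound.
\end{pf}

For supercritical $\ell$ we encode the boundary condition in the number
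\begin{equation}\label{rho}
 \rho_\ell=\frac BA\ \frac{\Gamma(2i\delta)\,\Gamma(\frac12-i\delta-ik)}
 {\Gamma(-2i\delta)\,\Gamma(\frac12+i\delta-ik)}\,.
\end{equation}
From $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$ we get
\[
 e^{2\pi\delta}|\rho_\ell|^2=\Big|\frac BA\Big|^2\,
 \frac{1+e^{-2\pi(k-\delta)}}{1+e^{-2\pi(k+\delta)}}\,.
\]
The last quotient is at most $2$. Since $e^t+1\ge3t$ and
$k^2\ge\delta^2+\frac14$, its logarithm is
\[
 \int_{k-\delta}^{k+\delta}\frac{2\pi\,dt}{e^{2\pi t}+1}
 \le\frac13\log\frac{k+\delta}{k-\delta}\le-\frac23\log w_0\,.
\]
Consequently,
\begin{equation}\label{rhobound}
 e^{2\pi\delta}|\rho_\ell|^2\le\min\big\{w_0^{4/3},\,2w_0^2\big\}<1\,.
\end{equation}

\subsection{The Wronskian as a linear combination}

Let us define
\begin{equation}\label{F}
 F_\ell(\omega,\ep)=\begin{cases}
 \dfrac1{\Gamma(\frac12+\nu_\ell-i\omega)}\,,&\nu_\ell>0\,,\\[4mm]
 \dfrac1{\Gamma(\frac12-i\delta_\ell-i\omega)}-
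 \dfrac{\rho_\ell\,(2\ep)^{-2i\delta_\ell}}{\Gamma(\frac12+i\delta_\ell-i\omega)}\,,
 &\nu_\ell=i\delta_\ell\,.\end{cases}
\end{equation}
The factor $(2\ep)^{-2i\delta}=(2\ep)^{1-2g}$ is the anomalous power of
\cite{FMP}.

\begin{prop}\label{match}
{\rm(a)} There are constants $c_\ell(\ep)\ne0$ such that, as $\ep\to0$,
\[
 c_\ell(\ep)\,\W_\ell(e/r_0+\kappa\omega)=F_\ell(\omega,\ep)+o(1)
\]
locally uniformly in $\omega\in\mathbb C$.

{\rm(b)} There is no sequence of zeros of $\W_\ell$ with $\ep\to0$,
$|\omega|\to\infty$, $\ep\omega\to0$ and $\Im\omega$ bounded.
\end{prop}

\begin{pf}
Let $a=2\ep$ in (a), and $a=\ep|\omega|$ in (b). For small $s\ge2a$, the vector
$Y=s^{1/2}\big(u,\Delta u'/(P_0s)\big)$ satisfies
\[
 s\frac{dY}{ds}=\big\{\mathsf A+O(s+a/s)\big\}Y\,,\qquad
 \mathsf A=\begin{pmatrix}\frac12&1\\ \nu^2-\frac14&-\frac12\end{pmatrix}.
\]
The eigenvalues of $\mathsf A$ are $\pm\nu$, so $e^{(\mathsf A-\nu)T}$ is bounded
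for $T\ge0$. On $Ra\le s\le1/R$, the integral of the error against $ds/s$ is
$O(1/R)$. By Gronwall's inequality, the propagator across this interval is
\[
 e^{\nu T}\big\{e^{(\mathsf A-\nu)T}+O(1/R)\big\}\,,\qquad T=-\log(R^2a)\,.
\]
Suppose that $u_+$, as a function of $s/a$, converges to a solution with
coefficients $j_\pm$ in front of $(s/a)^{-1/2\pm\nu}$. We propagate it from
$s=Ra$ to $s=1/R$, where $u_c$ converges to the solution of Lemma \ref{ext}.
Letting first $a\to0$ and then $R\to\infty$, we obtain
\begin{equation}\label{comb}
 a^{\nu-1/2}\,\W_\ell=-2\nu P_0\big\{B\,j_+-a^{2\nu}A\,j_-\big\}+o(1)\,,
\end{equation}
where the second term is absent if $\nu>0$. In (a) we have $j_\pm=J_\pm(\omega)$,
and all estimates are locally uniform in $\omega$. The assertion follows from
Eqs.\ (\ref{J}), (\ref{rho}) and Lemma \ref{ext}.

In (b), let $\omega/|\omega|\to\varsigma=\pm1$ and $z=s/a$. A suitable multiple of
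$u_+$ converges on $z>0$ to a nonzero solution of
\[
 (z^2u')'+\big\{(k+\varsigma/z)^2-\nu^2-k^2+\tfrac14\big\}u=0\,.
\]
Lemma \ref{horizon}(a) holds along every sequence $z\to0$, so the limit satisfies
$z^2u'/u\to-i\varsigma$ as $z\to0$. It is therefore a multiple of the Whittaker
function $W_{ik,\nu}(-2i\varsigma/z)$, for which \cite[\S13.14]{DLMF}
\[
 j_\pm=\frac{\Gamma(\pm2\nu)\,(-2i\varsigma)^{1/2\mp\nu}}{\Gamma(\frac12\pm\nu-ik)}\,.
\]
If $\W_\ell=0$ and $\nu>0$, Eq.\ (\ref{comb}) gives $Bj_+=0$, which is false. If
$\nu=i\delta$, it gives $|\rho_\ell|=e^{\varsigma\pi\delta}$, contrary to
Eq.\ (\ref{rhobound}).
\end{pf}

\begin{thm}\label{shallow}
Let the parameters be admissible and $C>0$. There is an $R$ such that, for small
$\ep$, every quasinormal frequency with $\Im\sigma\ge-C\kappa$ has $\ell\le R$
and $|\omega|\le R$. Along any sequence $\ep\to0$ for which the phases
$(2\ep)^{-2i\delta_\ell}$ converge, the rescaled frequencies $\omega$ with a given
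$\ell$ converge locally, with multiplicities, to the zeros of $\lim F_\ell$.
\end{thm}

\begin{pf}
Take a sequence of such frequencies with $\ep\to0$. By Proposition \ref{stable},
$-C\kappa\le\Im\sigma<0$. By Lemmas \ref{largel} and \ref{larges}, $\ell$ and
$\sigma$ are bounded. So we may assume that $\ell$ is fixed and that $\sigma$ has
a real limit. If this limit differed from $e/r_0$, then by Lemma
\ref{horizon}(a) the limit of $u_c$ would satisfy Eq.\ (\ref{ingoing}),
contradicting Proposition \ref{noreal} at $\ep=0$. Hence $\ep\omega\to0$, and
$\omega$ is bounded by Proposition \ref{match}(b). The last assertion follows from
Proposition \ref{match}(a) and Hurwitz's theorem.
\end{pf}

For subcritical $\ell$ the limits are $\omega=-i(\frac12+\nu_\ell+n)$, with
$n=0,1,\dots$ For $e=0$ and $m>0$ this is the statement conjectured in \cite{H1}.

\section{The spectral gap and the energy at the Cauchy horizon}\label{spectral}

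Let $\ell$ be supercritical, and put
\[
 \zeta=\tfrac12-i\delta_\ell-i\omega\,,\qquad
 H(\zeta)=\frac{\Gamma(\zeta+2i\delta_\ell)}{\Gamma(\zeta)}\,.
\]
Notice that $-\Im\omega=\frac12-\Re\zeta$. The zeros of $F_\ell$ are the roots of
$H(\zeta)=\rho_\ell e^{-i\theta}$, with $\theta=2\delta_\ell\log2\ep$.
Accordingly, we define the $2\pi$-periodic function
\[
 \beta_\ell(\theta)=\inf\big\{\tfrac12-\Re\zeta\ :\
 H(\zeta)=\rho_\ell\,e^{-i\theta}\big\}\,.
\]

\begin{lem}\label{roots}
The function $\beta_\ell$ is continuous, with values in $(0,\infty]$. If
$\rho_\ell\ne0$, it takes values both smaller and larger than $1/2$.
\end{lem}

\begin{pf}
In any half-plane $\Re\zeta\ge-C$, Stirling's formula gives
$H\sim\zeta^{2i\delta}$, and so $\liminf|H|\ge e^{-\pi\delta}$ at infinity. By
Eq.\ (\ref{rhobound}), the roots of $H=w$ with $|w|\le|\rho_\ell|$ stay in a
bounded part of that half-plane. Hurwitz's theorem then gives the continuity.

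On $\zeta=\frac12+i\eta$ we have
$|H|^2=\cosh\pi\eta/\cosh\pi(\eta+2\delta)\ge e^{-2\pi\delta}$. The maximum
principle for $1/H$ extends this bound to $\Re\zeta\ge\frac12$. Hence
$\beta_\ell>0$.

Now let $w=t\,\Gamma(2i\delta)$, with $t$ real and $0<|w|\le|\rho_\ell|$. We show
in Appendix \ref{gamma} that $H=w$ has no root on the imaginary axis. So the
number of roots in $\Re\zeta\ge0$ depends only on the sign of $t$. The only zero
of $H$ in that half-plane is $\zeta=0$, and $H'(0)=\Gamma(2i\delta)$. For small
$t$ the only candidate is therefore $\zeta=t+O(t^2)$. Thus there is one root for
$t>0$ and none for $t<0$. It remains to take $|w|=|\rho_\ell|$.
\end{pf}

We say that $e$ is \emph{generic} if the $\rho_\ell$ are nonzero and the
$\delta_\ell$ are linearly independent over $\mathbb Q$, with $\ell$ running over
the supercritical values. For fixed $r_0,r_c,m$, all but countably many charges
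are generic. Indeed, Lemma \ref{ext} takes care of the $\rho_\ell$. The
$\delta_\ell$ are square roots of $k^2$ minus distinct constants, so a nontrivial
integer combination of them is an analytic function of $k$ which does not vanish
identically.

\begin{thm}\label{gap}
Let the parameters be admissible, and let $\ell_1$ be the first subcritical value
of $\ell$. Then, as $\ep\to0$,
\begin{equation}\label{law}
 \beta=\min\Big\{\tfrac12+\nu_{\ell_1}\,,\ \min_{\ell<\ell_1}
 \beta_\ell(2\delta_\ell\log2\ep)\Big\}+o(1)\,.
\end{equation}
If $e<e_c$, then $\beta\to\frac12+\nu_0>\frac12$. If $e>e_c$ is generic, then
\[
 0<\liminf_{\ep\to0}\beta<\frac12<\limsup_{\ep\to0}\beta\,,
\]
and each of the inequalities $\beta<\frac12$, $\beta>\frac12$ holds on a set of
values of $|\log\ep|$ of positive lower density.
\end{thm}

\begin{pf}
Every sequence $\ep\to0$ has a subsequence along which the phases converge. There
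Eq.\ (\ref{law}) follows from Theorem \ref{shallow}, with $C>\frac12+\nu_{\ell_1}$,
and from the continuity of the $\beta_\ell$.

For generic $e>e_c$, the curve $(2\delta_\ell\log2\ep)_{\ell<\ell_1}$ is
equidistributed on the torus, by the Kronecker--Weyl theorem. By Lemma
\ref{roots}, for small $\eta>0$ the torus contains a nonempty open set on which
all $\beta_\ell>\frac12+\eta$, and another on which $\beta_0<\frac12-\eta$.
\end{pf}

Let us translate this into a statement on waves. Let $\chi(r)\in[-1,1]$ be
smooth, equal to $1$ up to a point beyond $r_+$ and to $-1$ from a point before
$r_c$. With $t_*=t+\int\chi\,dx$, and in the gauge
$\mathcal D=\nabla+i(e/r)\,dt_*$, the field equation has smooth coefficients on
$\mathcal M=\mathbb R_{t_*}\times(r_-,\infty)\times S^2$. We consider the forward
solution of
\begin{equation}\label{source}
 (\mathcal D^\mu\mathcal D_\mu-m^2)\Phi=\mathcal F\,,\qquad
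 \mathcal F\in C_0^\infty(\mathcal M)\,.
\end{equation}

For $r_-<r<r_+$, the coordinate $x$ runs from $-\infty$ at $r_+$ to $+\infty$ at
$r_-$. There we put $v=t_*=t+x$ and $\underline v=x-t$. The Cauchy horizon
$\mathcal C$ is the set $v=+\infty$, with $\underline v$ finite. Regular
coordinates near it are $\underline v$ and $e^{-\kappa_-v}$. Thus $\Phi$ is locally
of class $H^1$ up to $\mathcal C$, in a regular gauge, precisely when
\begin{equation}\label{energy}
 e^{\kappa_-v}|\mathcal D_v\Phi|^2+e^{-\kappa_-v}\big(
 |\mathcal D_{\underline v}\Phi|^2+|\nabla_{S^2}\Phi|^2+|\Phi|^2\big)
\end{equation}
is integrable for large $v$ and bounded $\underline v$. We then say that $\Phi$
has \emph{finite energy}. Near a compact part of $\mathcal C$, a solution with
smooth Cauchy data on a spacelike hypersurface crossing both horizons agrees with
a solution of Eq.\ (\ref{source}). One sees this by cutting off the solution in
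time, and then the source outside the past of that compact set.

\begin{thm}\label{scc}
Let the parameters be admissible, $e$ generic and $\ep$ small. If
$\beta>\frac12$, then $\Phi$ has finite energy for every $\mathcal F$. If
$\beta\le\frac12$, the sources for which $\Phi$ has finite energy form a proper
linear subspace of $C_0^\infty(\mathcal M)$. For $e<e_c$ only the first case
occurs. For $e>e_c$ both occur arbitrarily close to extremality.
\end{thm}

\begin{pf}
The first assertion is proved in Appendix \ref{decay}, and the last two follow from
Theorem \ref{gap}.

Take a sequence $\ep\to0$ with $\beta\le\frac12$. By Theorem \ref{shallow} there is
a least damped mode, and its $\ell$ is supercritical. We may assume that its
rescaled frequency tends to a zero $\omega$ of $\lim F_\ell$, and then
$-\frac12\le\Im\omega<0$. Since $\rho_\ell\neq0$, and the two reciprocal Gamma
functions in Eq.\ (\ref{F}) have no common zero, neither of them vanishes at
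$\omega$.

The function $\varphi=u_+\exp(i\int p\,dx)$ continues analytically through $r_+$.
Near $r_-$,
\[
 \varphi=\alpha_1\big(1+O(r-r_-)\big)
 +\alpha_2\,e^{2i\int p\,dx}\big(1+O(r-r_-)\big)\,.
\]
Up to normalization, $\varphi$ tends to the factor $\mathbf F$ in
Eq.\ (\ref{hyp}). The limiting exponent difference at $z=-1$ is $i(k-\omega)$,
which is not an integer, so the connection coefficients converge too. By Gauss's
connection formula,
\[
 \alpha_1\to\frac{\Gamma(ik-i\omega)}
 {\Gamma(\frac12-i\delta-i\omega)\,\Gamma(\frac12+i\delta-i\omega)}\ne0\,.
\]
For this mode, $|\mathcal D_v\Phi|$ is comparable to
$e^{v\Im\sigma}|(\partial_x-2ip)\varphi|\,|Y_\ell|$. Since
$(\partial_x-2ip)\varphi\to-2ip(r_-)\alpha_1\ne0$ and $-\Im\sigma\le\kappa_-/2$,
the density (\ref{energy}) is not integrable. Cutting off the mode as above, we
obtain a source which gives infinite energy.
\end{pf}

\appendix

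\section{The case $m=e=0$}\label{massless}

All previous arguments apply for $\ell\ge1$. For $\ell=0$ one has $\nu=\frac12$
and $B=0$, and $\sigma=0$ is a quasinormal frequency. There is no other one with
$\Im\sigma\ge0$, by the flux and energy identities. Only Proposition \ref{match}
has to be replaced.

Let $a$ be as in its proof. The vector $(u,\Delta u'/\sigma)$ satisfies a system
with matrix $O(|\sigma|/s^2)$, so its propagator across $Ra\le s\le1/R$ is
$1+O(1/R)$. For $u_c$ this vector tends to $(1,ir_c^2)$ at $s=1/R$. Indeed, to
first order in $\sigma$ the quantity $\Delta u_c'$ is constant, and can be
evaluated at $r_c$.

The limit of $u_+$ is $\big(\frac{z-1}{z+1}\big)^{-i\omega/2}/\Gamma(1-i\omega)$
in case (a), and a multiple of $e^{i\varsigma/z}$ in case (b). In both cases
$\Delta u_+'/\sigma$ tends to $-ir_0^2$ times this limit, provided $\omega\ne0$.
So there are no zeros in case (b), while in case (a)
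\[
 \frac{\W_0(\sigma)}{\sigma}\to\frac{i\,(r_c^2+r_0^2)}{\Gamma(1-i\omega)}
\]
locally uniformly for $\omega\ne0$. The left hand side is entire, so the
convergence extends to $\omega=0$.

Hence Theorem \ref{shallow} holds with the frequency $\sigma=0$ added. If this
frequency is omitted from Eq.\ (\ref{beta}), then $\beta\to1$, as predicted in
\cite{CCDHJ,H1}.

\section{The phase of the quotient of Gamma functions}\label{gamma}

Put $d=2\delta$. We show that $H(i\eta)/\Gamma(id)$ is not real if $\eta\ne0$ is
real and $|H(i\eta)|\le|\rho_\ell|$.

From $|\Gamma(it)|^2=\pi/(t\sinh\pi t)$ and $|H|<1$ we get $\eta>-d/2$. The same
formula and Eq.\ (\ref{rhobound}) give, for $t=|\eta|$,
\begin{equation}\label{tbound}
 \frac{t\,(1-e^{-2\pi t})}{t+d}\le e^{\pi d}|H(i\eta)|^2\le
 \min\Big\{\frac1{1+\frac43d}\,,\ \frac1{\frac12+2d^2}\Big\}\,.
\end{equation}
Here we have used $w_0^{-1}\ge1+d$ and $w_0^{-2}\ge1+4d^2$.

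The left hand side increases with $t$. Let us evaluate it at $t=0.9/\sqrt d$,
noting that $e^{-1.8\pi}<0.004$. For $d\le1$ it is at least
\[
 \frac{1-0.004\,d}{1+1.12\,d}>\frac1{1+\frac43d}\,.
\]
For $d\ge1$, concavity gives $1-e^{-2\pi t}\ge0.996/\sqrt d$, and it is at least
\[
 \frac{0.996}{\sqrt d+1.12\,d^2}\ge\frac{0.996}{0.75+1.37\,d^2}
 >\frac1{\frac12+2d^2}\,.
\]
So Eq.\ (\ref{tbound}) implies $|\eta|<0.9/\sqrt d$.

Next we write
\[
 \frac{H(i\eta)}{\Gamma(id)}=\frac{i\eta\,d}{\eta+d}\
 \frac{\Gamma(1+i\eta+id)}{\Gamma(1+id)\,\Gamma(1+i\eta)}\,.
\]
The last factor has argument $\vartheta=\int_0^\eta\{\Psi(t+d)-\Psi(t)\}\,dt$,
where $\Psi(t)=\Re\,(\Gamma'/\Gamma)(1+it)$. The function $\Psi$ is even, and
\[
 \Psi'(t)=\sum_{n\ge1}\frac{2nt}{(n^2+t^2)^2}\,,\qquad
 \|\Psi'\|_{L^2(0,\infty)}\le\sqrt{\frac\pi8}\,\sum_{n\ge1}n^{-3/2}<1.64\,.
\]
By the Schwarz inequality, $|\vartheta|\le1.64\sqrt d\,|\eta|<1.48<\pi/2$. The
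first factor is imaginary and nonzero, so the product is not real.

\section{The decay estimate}\label{decay}

Let $\beta>\frac12$. For small $\ep$ we can choose
\[
 \kappa_-/2<\alpha<\alpha'<\min\{\beta\kappa_-,\kappa_-,\kappa_+,\kappa_c\}\,.
\]
From now on $\ep$ is fixed, and constants may depend on it. Let $\psi_+$ and
$\psi_c$ be the solutions of Eq.\ (\ref{RW}) asymptotic to $e^{-ip(r_+)x}$ at
$-\infty$ and to $e^{ip(r_c)x}$ at $+\infty$, respectively. Their Wronskian
$\mathsf W$ is holomorphic and has no zeros for $\Im\sigma>-\alpha'$. We put
$N=2+\ell+|\sigma|$.

\begin{lem}\label{poly}
For every $R$ there is a $C$ such that, for $-\alpha\le\Im\sigma\le R$,
\[
 |\psi_c(x)/\mathsf W|\le N^C(1+|x|)\,e^{|\Im\sigma||x|}\,.
\]
\end{lem}

\begin{pf}
Choose a real $\sigma_0$ at bounded distance from $\sigma$, with
$n:=|\sigma_0|\ge1+e/r_+$. We work in a rectangle of fixed size in
$\Im\sigma>-\alpha'$ which contains both points at a fixed distance from its
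boundary.

Outside $I=[-C_1\log N,C_1\log N]$, the potential $V-p^2$ differs from its limits
by $O(N^2e^{-2\kappa_h|x|})$. For large $C_1$, the Volterra equations with kernel
$\sin(p(r_h)(x-x'))/p(r_h)$ are contractions there. They bound the Cauchy data of
$\psi_+$ and $\psi_c$, at the left and right ends of $I$ respectively, by $N^C$.
They also reduce the lemma to a bound $N^C$ for the Cauchy data of
$\psi_c/\mathsf W$ on $I$.

Put $q=\lambda D-n^2$ and $\mu=(|q|+n)^{1/2}$, so that $V-p^2=q+O(n)$. We have
\begin{equation}\label{log}
 \int_I\Big(\frac{|q'|}{\mu^2}+\frac n\mu\Big)dx\le C\log N\,.
\end{equation}
For the first term this holds because $q$ has two intervals of monotonicity. The
second is bounded where $|q|\ge n^2/2$. Elsewhere it is comparable to
$(|\log D-c|+1/n)^{-1/2}$, with $c=\log(n^2/\lambda)$. Now $\log D$ has a single,
nondegenerate critical point and nonzero limiting slopes. So the set
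$|\log D-c|\le t$ has measure $O(\sqrt t)$ for $t\le1$, uniformly in $c$, and a
dyadic sum gives Eq.\ (\ref{log}).

Let $J\subset I$ be the possibly empty interval where $q\ge C_2n$. Here $C_2$ is
so large that $V-p^2\ge0$ on $J$ for $\sigma=\sigma_0$. Put $\Theta=\int_J\mu\,dx$.
The energy $\mathcal E=|\psi'|^2+\mu^2|\psi|^2$ satisfies
\begin{equation}\label{gron}
 |\mathcal E'|\le\Big(\frac{|V-p^2+\mu^2|}{\mu}+\frac{|q'|}{\mu^2}\Big)\mathcal E\,.
\end{equation}
By Eq.\ (\ref{log}), all propagators in $I$ are bounded by $N^Ce^\Theta$, and those
which avoid $J$ by $N^C$. In particular, $\mathsf W$ and the Cauchy data of
$\psi_c$ on $I$ are bounded by $N^Ce^\Theta$ throughout the rectangle.

Now take $\sigma=\sigma_0$. The solution with data $(1,0)$ at the left end of $J$
is positive and nondecreasing on $J$. There $Z=\psi'+\mu\psi$ satisfies
\[
 Z'\ge\big(\mu-Cn/\mu-|\mu'|/\mu\big)Z\,.
\]
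So the propagator across $I$ has norm at least $N^{-C}e^\Theta$.

On the other hand, write $\psi_+=c_1\bar\psi_c+c_2\psi_c$, so that
$|\mathsf W|=2|p(r_c)c_1|$. The numbers $p(r_+)$ and $p(r_c)$ have the same sign
and modulus at least one. Conservation of flux then gives $|c_2|\le|c_1|$. In the
basis $\psi_+,\bar\psi_+$, whose Wronskian is $2ip(r_+)$, we see that the same
propagator has norm at most $N^C|\mathsf W(\sigma_0)|$.

Thus $\log(N^Ce^\Theta/|\mathsf W|)$ is a positive harmonic function on the
rectangle, and is $O(\log N)$ at $\sigma_0$. By Harnack's inequality it is
$O(\log N)$ at $\sigma$, which proves the lemma.
\end{pf}

Let $\Phi$ solve Eq.\ (\ref{source}). The coefficients do not depend on $t_*$, and
a slab $r_1\le r\le r_c+1$ with $r_-<r_1<r_+$ has spacelike boundaries. So energy
estimates bound $\Phi$ and its first two derivatives there by an exponential in
$t_*$. For large $\Im\sigma$ we may therefore take the Fourier--Laplace transform
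and project onto a spherical harmonic. In the static gauge, the transform
$\hat\psi$ of $r\Phi$ satisfies
\[
 \hat\psi_{xx}-(V-p^2)\hat\psi=\mathcal S\,,\qquad
 \mathcal S=rf\,e^{-i\int\chi p\,dx}\,\hat{\mathcal F}\,.
\]
Here $\hat{\mathcal F}$ is entire, and is $O(N^{-\infty})$ in horizontal strips.

In the exterior, $\hat\psi$ decays at both ends, and Green's formula gives
\[
 \lim_{x\to-\infty}e^{ip(r_+)x}\hat\psi=c(\sigma):=
 \frac1{\mathsf W}\int\psi_c\,\mathcal S\,dx\,.
\]
Since $|\mathcal S|\le O(N^{-\infty})f\,e^{-|x|\Im\sigma}$, Lemma \ref{poly} shows
that $c(\sigma)$ is holomorphic and $O(N^{-\infty})$ for
$-\alpha\le\Im\sigma\le R$.

In the interior, normalize $x$ so that $x-(2\kappa_+)^{-1}\log|r-r_+|$ is smooth
across $r_+$. By the continuity of $\Phi$, the function $\hat\psi$ has the same
limit $c(\sigma)$ on this side. Hence $\hat\psi$ is $c(\sigma)$ times the interior
solution asymptotic to $e^{-ip(r_+)x}$, plus the Duhamel integral of $\mathcal S$
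from $-\infty$.

Here $D<0$ has one critical point, so $q<0$, $J$ is empty and Eq.\ (\ref{log})
holds. By Eq.\ (\ref{gron}) and the Volterra equations, the propagator from $x'$
to $x$ is bounded by $N^C(1+|x-x'|)^2e^{|\Im\sigma||x-x'|}$. Moreover,
$\mathcal S=O(N^{-\infty})|f|e^{x\Im\sigma}$, and $\mathcal S$ vanishes for large
$x$. As $\alpha<\kappa_+$, it follows that $\hat\psi$ continues holomorphically to
$\Im\sigma\ge-\alpha$, with rapid decay in $N$. On the line $\Im\sigma=-\alpha$,
\[
 |\hat\psi|+|\hat\psi_x|\le O(N^{-\infty})(1+x)^2e^{\alpha x}\,,\qquad x\ge0\,.
\]
For large $x$ we also have
\[
 \partial_x\Big\{e^{i\int p\,dx}(\partial_x-ip)\hat\psi\Big\}
 =e^{i\int p\,dx}\,(V-ip_x)\,\hat\psi\,.
\]
The right hand side is integrable, because $V-ip_x=O(N^2e^{-2\kappa_-x})$ and
$\alpha<\kappa_-$. Hence $|(\partial_x-ip)\hat\psi|\le O(N^{-\infty})e^{-\alpha x}$.

Finally, we shift the inverse transform to $\Im\sigma=-\alpha$ and sum over the
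spherical harmonics. Since $\mathcal D_v$ acts as $\frac12(\partial_x-ip)$, we get,
for bounded $\underline v$ and large $v$,
\[
 |\mathcal D_v\Phi|\le Ce^{-\alpha v}\,,\qquad
 |\mathcal D_{\underline v}\Phi|+|\nabla_{S^2}\Phi|+|\Phi|\le Cv^2\,.
\]
As $2\alpha>\kappa_-$, the density (\ref{energy}) is integrable. This proves the
first assertion of Theorem \ref{scc}.

\end{document}
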